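\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{euscript}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ccat}{\EuScript{C}}
\newcommand{\dcat}{\EuScript{D}}
\newcommand{\pcat}{\EuScript{P}}
\newcommand{\spaces}{\EuScript{S}\mathrm{pc}}
\newcommand{\sets}{\EuScript{S}\mathrm{et}}
\newcommand{\sSet}{\mathrm{s}\EuScript{S}\mathrm{et}}
\newcommand{\Model}{\EuScript{M}\mathrm{odel}}
\newcommand{\nbModel}{\Model^{\mathrm{nb}}}
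\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Strict Malcev operations]{Strict Malcev operations and the Kan condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balderrama and Pstr\k{a}gowski proved that an object of an $\infty$-category admits a Malcev operation exactly when it is universally Kan, and deduced that the models of a Malcev theory form its free cocompletion under geometric realizations. We give a simpler proof of both theorems.

The proof rests on one observation. On an injectively fibrant diagram of simplicial sets, an operation which satisfies the Malcev identities up to homotopy can be deformed into one which satisfies them exactly. The classical horn-filling argument then applies unchanged: to the vertices of a bisimplicial set for the first theorem, and to its diagonal for the second.
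\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Moore's proof that simplicial groups are Kan complexes \cite{Moore} uses very little of the group structure. All it needs is a ternary operation, such as $t(a,b,c)=ab^{-1}c$, satisfying the \emph{Malcev identities}
\[
t(a,b,b)=a,\qquad t(a,a,b)=b.
\]
In \cite{BP}, Balderrama and Pstr\k{a}gowski show that the same is true of simplicial \emph{spaces}, even if the identities hold only up to homotopy and no coherence is assumed. This is the main theorem on which their account of Malcev theories is built, and through it their construction of unstable synthetic deformations.

The purpose of this paper is to explain that the homotopies can be removed at the outset, after which only the classical argument remains.

\subsection{Summary of results}

We use the following definitions from \cite{BP}.

\begin{definition}
Let $\ccat$ be an $\infty$-category with finite products, and let $X\in\ccat$.
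\begin{enumerate}
\item $X$ \emph{admits a Malcev operation} if there is a map $t\colon X^3\to X$ for which the maps $X^2\to X$ given by $t(a,b,b)$ and $t(a,a,b)$ are homotopic to the projections $a$ and $b$ respectively.
\item $X$ is \emph{universally Kan} if each functor $\ccat\to\Fun(\Delta^\op,\spaces)$ preserving finite products takes $X$ to a simplicial space satisfying the Kan condition (Definition~\ref{def:kan}).
\end{enumerate}
\end{definition}

\begin{theorem}[{\ref{thm:univkan}}]\label{intro:kan}
An object admits a Malcev operation if and only if it is universally Kan.
\end{theorem}

This is \cite[Theorem 1.2.4]{BP}. We prove it in the stronger form of \cite[Theorems 2.3.1 and 2.4.2]{BP}, which says in addition that an effective epimorphism of simplicial spaces admitting a Malcev operation is a Kan fibration.

Now let $\pcat$ be a \emph{Malcev theory}: an $\infty$-category with small coproducts, generated by a set of objects under coproducts and retracts, such that every object of $\pcat^\op$ admits a Malcev operation. Write $\Model_\pcat$ for the $\infty$-category of functors $\pcat^\op\to\spaces$ which preserve small products.

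\begin{theorem}[{\ref{prop:small}, \ref{thm:cocompletion}}]\label{intro:cocompletion}
The $\infty$-category $\Model_\pcat$ has all small limits and colimits. If $\dcat$ has geometric realizations, then restriction along the Yoneda embedding identifies functors $\Model_\pcat\to\dcat$ preserving geometric realizations with arbitrary functors $\pcat\to\dcat$.
\end{theorem}

This is \cite[Theorem 1.2.8]{BP}. Again we prove the stronger form \cite[Lemma 4.2.1 and Theorem 4.2.3]{BP}, where $\pcat$ need not have a set of generators.

Call a ternary operation on a diagram of simplicial sets a \emph{strict} Malcev operation if it satisfies the two identities on the nose. Both theorems come from the following.

\begin{proposition}[{\ref{prop:strict}}]\label{intro:strict}
If an injectively fibrant diagram of simplicial sets admits a Malcev operation up to homotopy, then it admits a strict one.
\end{proposition}

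The reason is that each identity prescribes the value of $t$ on a subobject of $X^3$, so that it can be imposed by homotopy extension. The two subobjects overlap only in the diagonal, and the diagonal is a retract of each, so the second identity can be imposed without disturbing the first.

Thus a simplicial space with a Malcev operation is represented by a fibrant bisimplicial set $X$ with a strict one. By the classical argument, the simplicial set $X_{\bullet,0}$ of vertices is a Kan complex, and this is the difficult direction of Theorem~\ref{intro:kan}. By the same argument $\diag X$ is a Kan complex. It follows that geometric realization commutes with products of such simplicial spaces, and from there Theorem~\ref{intro:cocompletion} is formal.

\subsection{Relation to earlier work}

For simplicial sets, the equivalence between Malcev operations and the Kan condition was proved by Carboni--Kelly--Pedicchio \cite{CKP}. Jibladze--Pirashvili \cite{JP} gave a direct proof, which also covers surjective homomorphisms. Lemma~\ref{lem:classical} and the implication (4)$\Rightarrow$(5) of Theorem~\ref{thm:univkan} are their arguments, which we reproduce in full. The use of the Kan condition to handle infinitary theories goes back to Quillen \cite[II.4]{Quillen}, and Lurie \cite[\S4.2]{DAG8} established the universal property of models for theories whose objects are coherent cogroups.

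To our knowledge, the only earlier proof of Theorems~\ref{intro:kan} and \ref{intro:cocompletion} is that of \cite{BP}. It also ends with an appeal to \cite{JP}, but reaches it by passing to path components, in the manner of Bousfield--Friedlander \cite[Appendix B]{BF}. Since $\pi_0$ does not preserve pullbacks, this takes several steps:
\begin{enumerate}
\item A local product decomposition for split maps of spaces with Malcev operations, which shows that $\pi_0$ preserves certain pullbacks \cite[2.2.14, 2.2.15]{BP};
\item A simultaneous induction on two statements about generalized horns, which shows that $\pi_0$ commutes with the formation of spaces of horns \cite[2.3.6]{BP};
\item A descent argument for Kan fibrations, which reduces the relative theorem to the split case \cite[2.1.15]{BP}.
\end{enumerate}
The passage to geometric realizations then uses the theory of hypercoverings and Kan fibrations in an $\infty$-topos \cite[\S A.5]{SAG}. Proposition~\ref{intro:strict} replaces all of these. We use no result of \cite{BP}.

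The strictification itself has close precedents. Its pointed analogue is the familiar fact that the unit of an $H$-space can be made strict \cite[\S3.C]{Hatcher}. Our adjustment on the diagonal is the analogue of the correction of one unit homotopy of a non-coherent $H$-space, for which see Buchholtz--Christensen--Flaten--Rijke \cite[\S2]{BCFR}. Closest of all is a lemma of Vok\v{r}\'{\i}nek \cite[\S3]{Vokrinek}, who strictifies a fibrewise equivariant Malcev operation given a second-order homotopy which relates the two identities on the diagonal. Finally, the existence of a strict model for a \emph{single} space with a Malcev operation is noted in \cite[\S1.3]{BP}, as a consequence of work of Klaus \cite{Klaus} on minimal complexes. What we add is that one can strictify an entire diagram at once, with no second-order hypothesis, and that doing so proves the two theorems above.

\subsection{Conventions}

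We write $\spaces$ for the $\infty$-category of spaces and $\map$ for mapping spaces in an $\infty$-category. The $\infty$-categories $\ccat$, $\dcat$ and $\pcat$ are locally small, and we pass to a larger universe when forming presheaves on them. A map of spaces is an \emph{effective epimorphism} if it is surjective on path components, and a map of simplicial spaces is one if this holds in each degree. Horns $\Lambda^n_k$ always have $n\geq1$.

\section{Strict Malcev operations}

This section takes place in diagrams of simplicial sets. We recall the injective model structure in \S\ref{ssec:injective}, prove the strictification result in \S\ref{ssec:strict}, and recall the classical horn-filling argument in \S\ref{ssec:classical}.

\subsection{Diagrams of simplicial sets}\label{ssec:injective}

\begin{recollection}\label{rec:injective}
Let $J$ be a small category. The category $\sSet^J$ has a simplicial model structure, the \emph{injective} one, in which the cofibrations are the monomorphisms and the weak equivalences are objectwise. Every object is cofibrant, and the simplicial category of fibrant objects presents $\Fun(J,\spaces)$; see \cite[Propositions A.3.3.2 and 4.2.4.4]{HTT}. Writing $\Map$ for the simplicial enrichment, we have in particular:
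\begin{enumerate}
\item Each object of $\Fun(J,\spaces)$ is represented by a fibrant diagram, and each morphism by a fibration between fibrant diagrams.
\item If $X$ is fibrant, then $\Map(A,X)$ is a Kan complex which computes the mapping space in $\Fun(J,\spaces)$. Products of fibrant diagrams compute products in $\Fun(J,\spaces)$.
\item If $A\subset B$ and $X\to Y$ is a fibration, then
\[
\Map(B,X)\to\Map(A,X)\times_{\Map(A,Y)}\Map(B,Y)
\]
is a Kan fibration. Taking $Y=\ast$ shows that maps into a fibrant diagram have the homotopy extension property.
\end{enumerate}
\end{recollection}

\begin{notation}
An object $X$ of $\sSet^{\Delta^\op}$ is a bisimplicial set. We write $X_n$ for its value at $[n]$ and $X_{n,m}$ for the set of $m$-simplices of $X_n$. A simplicial set $K$ is regarded as the diagram of discrete simplicial sets $[n]\mapsto K_n$. Thus
\[
\Map(\Delta^n,X)=X_n,\qquad \Map(K,X)_0=\Hom(K,X_{\bullet,0}).
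\]
\end{notation}

\subsection{Strictification}\label{ssec:strict}

\begin{proposition}\label{prop:strict}
Let $X\in\sSet^J$ be fibrant. If $X$ admits a Malcev operation as an object of $\Fun(J,\spaces)$, then it admits a strict Malcev operation.
\end{proposition}

\begin{proof}
Consider the subdiagrams
\[
A=\{(a,b,b)\},\qquad B=\{(a,a,b)\},\qquad D=A\cap B=\{(a,a,a)\}
\]
of $X^3$, and let $p,q\colon X^3\to X$ be the first and last projections. The hypothesis provides a map $t\colon X^3\to X$ with $t|_A\simeq p|_A$ and $t|_B\simeq q|_B$. By homotopy extension, we may assume that $t|_B=q|_B$.

As $p=q$ on $D$, the maps $t|_A$ and $p|_A$ now lie in the same fibre $F$ of the Kan fibration
\[
\rho\colon\Map(A,X)\to\Map(D,X).
\]
The retraction $A\to D$ given by $(a,b,b)\mapsto(a,a,a)$ induces a section of $\rho$ which sends $p|_D$ to $p|_A$. So, with $p|_A$ as basepoint, the first map in the exact sequence
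\[
\pi_1\Map(A,X)\to\pi_1\Map(D,X)\to\pi_0F\to\pi_0\Map(A,X)
\]
is surjective, and the last map has trivial kernel. Since $t|_A$ is connected to $p|_A$ in $\Map(A,X)$, it is therefore connected to $p|_A$ in $F$. That is, there is a homotopy from $t|_A$ to $p|_A$ which is constant on $D$.

Glue this to the constant homotopy on $B$, and extend the result from $A\cup B$ to a homotopy on $X^3$ starting at $t$. It ends at a map equal to $p$ on $A$ and to $q$ on $B$, which is a strict Malcev operation.
\end{proof}

We say that a map of simplicial spaces admits a Malcev operation if it does so as an object of $\Fun(\Delta^\op,\spaces)^{[1]}=\Fun(\Delta^\op\times[1],\spaces)$.

\begin{corollary}\label{cor:strictmap}
An effective epimorphism of simplicial spaces which admits a Malcev operation is represented by a fibration $f\colon X\to Y$ of fibrant bisimplicial sets such that:
\begin{enumerate}
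\item $X$ and $Y$ carry strict Malcev operations, and $f$ is a homomorphism;
\item Each $X_n\to Y_n$ is a surjective Kan fibration.
\end{enumerate}
\end{corollary}

\begin{proof}
Represent the given map by any fibration $f\colon X\to Y$ of fibrant objects.

(1)~~The diagram $f$ is fibrant in $\sSet^{\Delta^\op\times[1]}$: to extend a map into it along a trivial cofibration, first extend the component with target $Y$, and then lift along $f$. Now apply Proposition~\ref{prop:strict}.

(2)~~The map $X_n\to Y_n$ is a Kan fibration by Recollection~\ref{rec:injective}(3) for $\emptyset\subset\Delta^n$. It is surjective on path components. Lifting edges shows that it is surjective on vertices, and lifting along $\Delta^0\subset\Delta^m$ then shows that it is surjective on $m$-simplices.
\end{proof}

\subsection{The classical argument}\label{ssec:classical}

\begin{lemma}[{\cite{JP}}]\label{lem:classical}
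A surjective homomorphism $f\colon A\to B$ between simplicial sets with strict Malcev operations is a Kan fibration. In particular, a simplicial set with a strict Malcev operation is a Kan complex.
\end{lemma}

\begin{proof}
Let $x\colon\Lambda^n_k\to A$ and $y\colon\Delta^n\to B$ satisfy $fx=y|_{\Lambda^n_k}$, and choose $w\colon\Delta^n\to A$ with $fw=y$. Write $F_j$ for the face of $\Delta^n$ opposite the vertex $j$. We make $w$ agree with $x$ on one face $F_j$ at a time, in the order
\[
j=0,1,\dots,k-1,\quad n,n-1,\dots,k+1.
\]
Let $r\colon\Delta^n\to\Delta^n$ move the vertex $j$ one step towards $k$ and fix the other vertices. Then $r$ is a retraction onto $F_j\subset\Lambda^n_k$. It maps $F_i$ into itself unless $i=r(j)$, and so preserves each face which precedes $F_j$.

Suppose that $fw=y$ and that $w=x$ on the faces preceding $F_j$, and set
\[
w'=t(w,wr,xr).
\]
Then $fw'=t(y,yr,yr)=y$. On a preceding face we have $w'=t(x,xr,xr)=x$, and on $F_j$ we have $w'=t(w,w,x)=x$. Replacing $w$ by $w'$ and continuing, we obtain the required lift.

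For the last claim, a simplicial set is either empty or surjects onto the point.
\end{proof}

\section{Simplicial spaces}

We now apply Lemma~\ref{lem:classical} to the strict models just constructed. Applying it to vertices gives the results on the Kan condition in \S\ref{ssec:kan} and \S\ref{ssec:univkan}, and applying it to diagonals gives the results on geometric realizations in \S\ref{ssec:realizations}.

\subsection{Filling horns}\label{ssec:kan}

\begin{definition}\label{def:kan}
For a simplicial space $X$ and a simplicial set $K$, write $X[K]$ for the space of maps $K\to X$ in $\Fun(\Delta^\op,\spaces)$. A map $X\to Y$ of simplicial spaces is a \emph{Kan fibration} if, for every horn, the map
\[
X[\Delta^n]\to X[\Lambda^n_k]\times_{Y[\Lambda^n_k]}Y[\Delta^n]
\]
is an effective epimorphism. We say $X$ \emph{satisfies the Kan condition} if $X\to\ast$ is a Kan fibration.
\end{definition}

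\begin{theorem}\label{thm:fibration}
An effective epimorphism of simplicial spaces which admits a Malcev operation is a Kan fibration.
\end{theorem}

\begin{proof}
Represent it by $f\colon X\to Y$ as in Corollary~\ref{cor:strictmap}. The map of Definition~\ref{def:kan} is represented by
\[
\Map(\Delta^n,X)\to\Map(\Lambda^n_k,X)\times_{\Map(\Lambda^n_k,Y)}\Map(\Delta^n,Y),
\]
the pullback being a homotopy pullback because $\Map(\Delta^n,Y)\to\Map(\Lambda^n_k,Y)$ is a Kan fibration. This map is surjective on vertices precisely when $X_{\bullet,0}\to Y_{\bullet,0}$ has the lifting property for $\Lambda^n_k\subset\Delta^n$. That holds by Lemma~\ref{lem:classical}.
\end{proof}

\subsection{The characterization of universally Kan objects}\label{ssec:univkan}

Let $S^1_\bullet=\Delta^1/\partial\Delta^1$. For an object $X$ of an $\infty$-category with finite products, the powers $X^{S^1_n}\simeq X^{n+1}$ form a cosimplicial object $X^{S^1_\bullet}$.

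\begin{theorem}\label{thm:univkan}
For an object $X$ of an $\infty$-category $\ccat$ with finite products, the following are equivalent:
\begin{enumerate}
\item $X$ is universally Kan.
\item Each functor $\ccat\to\sSet$ preserving finite products takes $X$ to a Kan complex.
\item $\map_\ccat(K^\bullet,X)$ satisfies the Kan condition for each cosimplicial object $K^\bullet$ of $\ccat$.
\item Each horn $\Lambda^2_1\to\pi_0\map_\ccat(X^{S^1_\bullet},X)$ has a filler.
\item $X$ admits a Malcev operation.
\item If $F\colon\ccat\to\Fun(\Delta^\op,\spaces)^{[1]}$ preserves finite products and $F(X)$ is an effective epimorphism, then $F(X)$ is a Kan fibration.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2 and 3). These are special cases, given by levelwise discrete functors and by $\map_\ccat(K^\bullet,-)$.

(2)$\Rightarrow$(4). The functor $\pi_0\map_\ccat(X^{S^1_\bullet},-)$ preserves finite products.

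(3)$\Rightarrow$(4). Let $Z=\map_\ccat(X^{S^1_\bullet},X)$. A horn $\Lambda^2_1\to\pi_0Z$ lifts to a point of $Z[\Lambda^2_1]\simeq Z_1\times_{Z_0}Z_1$, by choosing two representing edges and a path between their matching ends. Up to homotopy this point comes from $Z_2$, and its class in $\pi_0Z_2$ is a filler.

(4)$\Rightarrow$(5). List the elements of $S^1_1$ as $(\ast,01)$ and those of $S^1_2$ as $(001,\ast,011)$. In these coordinates, both cofaces $X\to X^2$ are the diagonal, and the outer cofaces $X^2\to X^3$ are
\[
d^0(a,b)=(b,a,a),\qquad d^2(a,b)=(a,a,b).
\]
Two copies of the second projection $X^2\to X$ therefore form a $\Lambda^2_1$-horn. A filler is a map $t\colon X^3\to X$ with $t(b,a,a)\simeq b$ and $t(a,a,b)\simeq b$.

(5)$\Rightarrow$(6). The functor $F$ carries a Malcev operation on $X$ to one on $F(X)$, so Theorem~\ref{thm:fibration} applies.

(6)$\Rightarrow$(1). Let $F\colon\ccat\to\Fun(\Delta^\op,\spaces)$ preserve finite products. If $F(X)$ is empty, it has no horns. Otherwise it is nonempty in every degree, so $F(X)\to\ast$ is an effective epimorphism, and we apply (6) to $F\to\ast$.
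\end{proof}

\subsection{Geometric realizations}\label{ssec:realizations}

Recall that if a bisimplicial set $X$ represents a simplicial space, then the geometric realization $|X|$, meaning the colimit over $\Delta^\op$, is naturally represented by the diagonal $\diag X$ \cite[Chapter XII]{BK}. The functor $\diag$ preserves all limits of bisimplicial sets.

\begin{proposition}\label{prop:realization}
Geometric realization of simplicial spaces preserves:
\begin{enumerate}
\item Small products of simplicial spaces which admit Malcev operations;
\item Pullbacks along effective epimorphisms which admit Malcev operations.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)~~By Proposition~\ref{prop:strict}, we may represent the factors by fibrant bisimplicial sets $X(i)$ with strict Malcev operations. The comparison map $|\prod_iX(i)|\to\prod_i|X(i)|$ is then represented by the isomorphism
\[
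\diag\prod_iX(i)\cong\prod_i\diag X(i).
\]
Indeed, the product on the left computes the product of simplicial spaces because each $X(i)$ is fibrant. The product on the right computes the product of spaces because each $\diag X(i)$ is a Kan complex, by Lemma~\ref{lem:classical}.

(2)~~Represent the effective epimorphism by $f\colon X\to Y$ as in Corollary~\ref{cor:strictmap}, and the other map by some $Y'\to Y$. Each $X_n\to Y_n$ is a Kan fibration, and so is $\diag f$ by Lemma~\ref{lem:classical}. As simplicial sets are right proper, both pullbacks in
\[
\diag(Y'\times_YX)\cong\diag Y'\times_{\diag Y}\diag X
\]
are homotopy pullbacks.
\end{proof}

\section{Models of Malcev theories}

It remains to deduce Theorem~\ref{intro:cocompletion}. The only input from the preceding sections is Proposition~\ref{prop:realization}(1), which is used in \S\ref{ssec:models}. We construct resolutions in \S\ref{ssec:resolutions} and prove the universal property in \S\ref{ssec:universal}. These last steps are formal. They follow \cite[\S5.5.8]{HTT} and \cite[\S4.2]{BP}, except that in Proposition~\ref{prop:small} a bar construction takes the place of a hypercovering.

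\subsection{Closure under geometric realizations}\label{ssec:models}

\begin{definition}
A \emph{Malcev pretheory} is an $\infty$-category $\pcat$ with small coproducts such that every object of $\pcat^\op$ admits a Malcev operation. It is a \emph{Malcev theory} if some small set of objects generates it under coproducts and retracts. We write
\[
\Model_\pcat\subset\nbModel_\pcat\subset\Fun(\pcat^\op,\spaces),
\]
where $\nbModel_\pcat$ consists of the presheaves which preserve small products, and $\Model_\pcat$ of those which are in addition \emph{small}, i.e.\ small colimits of representables. We call the objects of $\Model_\pcat$ \emph{models}, and write $\nu\colon\pcat\to\Model_\pcat$ for the Yoneda embedding.
\end{definition}

For a Malcev theory the two subcategories coincide (Proposition~\ref{prop:small}), so this agrees with the notation of the introduction. Fix a Malcev pretheory $\pcat$ from now on.

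\begin{recollection}\label{rec:small}
A presheaf is small exactly when it is left Kan extended from a small full subcategory. Hence small presheaves are closed under small colimits. Moreover, each small presheaf is the geometric realization of a simplicial presheaf whose terms are small coproducts of representables. Over a small $\infty$-category this is \cite[Lemma 5.5.8.13]{HTT}, and the general case follows by left Kan extension.
\end{recollection}

\begin{lemma}\label{lem:closed}
Both $\nbModel_\pcat$ and $\Model_\pcat$ are closed under geometric realizations in $\Fun(\pcat^\op,\spaces)$.
\end{lemma}

\begin{proof}
Let $M_\bullet$ be a simplicial object of $\nbModel_\pcat$. The functor $P\mapsto M_\bullet(P)$ from $\pcat^\op$ to simplicial spaces preserves products, so each $M_\bullet(P)$ admits a Malcev operation. By Proposition~\ref{prop:realization}(1),
\[
\Big|M_\bullet\Big(\coprod_iP_i\Big)\Big|\simeq\Big|\prod_iM_\bullet(P_i)\Big|\simeq\prod_i|M_\bullet(P_i)|.
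\]
Thus $|M_\bullet|$ preserves products. It is small if each $M_n$ is.
\end{proof}

\subsection{Resolutions by representables}\label{ssec:resolutions}

Call a map of presheaves $A\to LA$ a \emph{reflection} if $LA\in\nbModel_\pcat$ and the induced map $\map(LA,M)\to\map(A,M)$ is an equivalence for all $M\in\nbModel_\pcat$. Reflections are the unit maps of a partially defined left adjoint, so they are functorial on the full subcategory of presheaves for which they exist.

\begin{proposition}\label{prop:reflection}
Every small presheaf $A$ has a reflection of the form $A\to|\nu P_\bullet|$, with $P_\bullet$ a simplicial object of $\pcat$. In particular, every model is a geometric realization of representables.
\end{proposition}

\begin{proof}
By the Yoneda lemma, $\coprod_i\nu P_i\to\nu(\coprod_iP_i)$ is a reflection. Write $A\simeq|A_\bullet|$ as in Recollection~\ref{rec:small}. Each $LA_n$ exists and is representable, so $LA_\bullet\simeq\nu P_\bullet$ for a simplicial object $P_\bullet$ of $\pcat$. The map $|A_\bullet|\to|\nu P_\bullet|$ induces an equivalence on maps into any $M\in\nbModel_\pcat$, since this is so in each degree, and its target is a model by Lemma~\ref{lem:closed}. So it is a reflection. If $A$ is itself a model, then its reflection is an equivalence.
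\end{proof}

\begin{proposition}\label{prop:small}
If $\pcat$ is a Malcev theory, then $\Model_\pcat=\nbModel_\pcat$.
\end{proposition}

\begin{proof}
Choose generators $\{P_s:s\in S\}$ and consider
\[
U\colon\nbModel_\pcat\to\spaces^S,\qquad UM=(M(P_s))_{s\in S}.
\]
This functor is conservative because the $P_s$ generate $\pcat$. By Lemma~\ref{lem:closed}, its source has geometric realizations and it preserves them. By Proposition~\ref{prop:reflection}, it has a left adjoint
\[
F((A_s)_{s\in S})=L\Big(\coprod_{s\in S}A_s\times\nu P_s\Big)
\]
whose values are small presheaves. For an adjunction with these properties, every $M$ is the geometric realization of a simplicial object with terms in the image of $F$, namely its bar construction \cite[Theorem 4.7.3.5 and Proposition 4.7.3.14]{HA}. By Lemma~\ref{lem:closed}, $M$ is small.
\end{proof}

\subsection{The universal property}\label{ssec:universal}

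An object $d$ of an $\infty$-category with geometric realizations is \emph{projective} if $\map(d,-)$ preserves them.

\begin{theorem}\label{thm:cocompletion}
Let $\pcat$ be a Malcev pretheory, and let $\dcat$ have geometric realizations.
\begin{enumerate}
\item $\Model_\pcat$ is a reflective subcategory of the small presheaves, and has all small colimits. If $\pcat$ is a theory, it also has all small limits.
\item Each $f\colon\pcat\to\dcat$ has a pointwise left Kan extension $f_!\colon\Model_\pcat\to\dcat$ along $\nu$. The functor $f\mapsto f_!$ is an equivalence from $\Fun(\pcat,\dcat)$ to the $\infty$-category of functors $\Model_\pcat\to\dcat$ preserving geometric realizations, with inverse given by restriction.
\item $f_!$ preserves small colimits if and only if $f$ preserves small coproducts.
\item If $f$ is fully faithful and its values are projective, then $f_!$ is fully faithful.
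\end{enumerate}
\end{theorem}

\begin{proof}
(1)~~Reflectivity is Proposition~\ref{prop:reflection}, and colimits are obtained by reflecting colimits of presheaves. Product-preserving presheaves are closed under limits, so the last claim follows from Proposition~\ref{prop:small}.

(2)~~For $d\in\dcat$, let $f^\ast d$ be the presheaf $\map_\dcat(f(-),d)$. The space of cocones with vertex $d$ on the diagram $\pcat_{/M}\to\pcat\to\dcat$ is $\map(M,f^\ast d)$. So the pointwise left Kan extension exists provided this functor of $d$ is corepresentable for each model $M$, and then
\begin{equation}\label{eq:lan}
\map_\dcat(f_!M,d)\simeq\map(M,f^\ast d)
\end{equation}
naturally in $M$ and $d$. By Proposition~\ref{prop:reflection} we have $M\simeq|\nu P_\bullet|$, and $|fP_\bullet|$ is a corepresenting object.

Geometric realizations of models are computed in presheaves, so \eqref{eq:lan} shows that $f_!$ preserves them. It also shows that $f\simeq f_!\nu$. If $G\colon\Model_\pcat\to\dcat$ preserves geometric realizations, then the counit $(G\nu)_!\to G$ is an equivalence on representables, and hence on all models.

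(3)~~The functor $\nu\colon\pcat\to\Model_\pcat$ preserves coproducts, which gives one direction. If $f$ preserves coproducts, then $f^\ast d\in\nbModel_\pcat$. A colimit of models is the reflection of the colimit of presheaves, so the right side of \eqref{eq:lan} takes colimits in $M$ to limits. Thus $f_!$ preserves colimits.

(4)~~Both sides of $\map(M,N)\to\map_\dcat(f_!M,f_!N)$ take geometric realizations in $M$ to limits, so we may assume that $M=\nu P$. Both sides then preserve geometric realizations in $N$, by Lemma~\ref{lem:closed} and the projectivity of $fP$. So we may assume that $N$ is representable too, and the claim is that $f$ is fully faithful.
\end{proof}

\end{document}
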